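\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\pa}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\title{A short proof of the existence of stationary patches}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of G\'omez-Serrano [\textit{Adv. Math.}, 343:110--140, 2019] that analytic stationary patches of the gSQG equations bifurcate from annuli. One argument covers every exponent $0<\al<2$ and every symmetry $m\geq2$. The only bifurcation or regularity result it quotes is the Crandall--Rabinowitz theorem.
\end{abstract}

\section{Introduction}

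The generalized surface quasi-geostrophic (gSQG) equations are
\begin{equation*}
\pa_t\theta+u\cdot\nabla\theta=0,\qquad u=-\nabla^\perp(-\Delta)^{-1+\frac{\al}{2}}\theta,\qquad (x,t)\in\R^2\times\R_+,
\end{equation*}
with $0<\al<2$. They contain the SQG equation ($\al=1$), studied by Constantin--Majda--Tabak \cite{CMT} and Held--Pierrehumbert--Garner--Swanson \cite{HPGS}, and have the 2D Euler equation as their limit $\al=0$. A \textit{patch} is a solution for which $\theta$ is the indicator function of a moving domain. The local theory of patches is due to Rodrigo \cite{Ro}, Gancedo \cite{Ga} and Chae--Constantin--C\'ordoba--Gancedo--Wu \cite{CCCGW}.

Patches that rotate rigidly are called V-states. Hassainia--Hmidi \cite{HH} obtained them by bifurcation from the disk for $\al<1$. Castro--C\'ordoba--G\'omez-Serrano \cite{CCG1,CCG2} treated $1\leq\al<2$ and proved that the boundaries are analytic. V-states near annuli were constructed by de la Hoz--Hassainia--Hmidi \cite{HHH} for $\al<1$ and by Renault \cite{Re} for $\al=1$. More recently, Hmidi--Xue--Xue \cite{HXX1,HXX2} developed a theory for completely monotone kernels. In the doubly connected case it gives rotating patches for $\al<1$ and large $m$.

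The question of whether a non-radial patch can be at rest was raised in \cite{HHH}. G\'omez-Serrano \cite{GS} answered it for all $0<\al<2$ and $m\geq2$ by taking the inner radius $b$ of the annulus as the bifurcation parameter. Baroncini--Garc\'ia--Roulley \cite{BGR} have since carried this strategy over to the quasi-geostrophic shallow-water equations, for large $m$.

The proof in \cite{GS}, which is the only one we know of, has two demanding parts. The regularity of the nonlinear functional is taken or adapted from \cite{HHH,Re,CCG2}, in different spaces for $\al<1$, $\al=1$ and $\al>1$. The spectral analysis uses contiguous relations for hypergeometric functions, a monotonicity lemma for their quotients, asymptotics of a determinant in the three regimes, and a separate computation for transversality.

Our purpose is to prove the same theorem without these ingredients. For the first part we use a Wiener algebra whose weight is the symbol of the linear problem. There the functional is a composition of bounded multilinear maps and a binomial series, so no derivative of it has to be estimated. For the second part we rescale the linear problem to the form $\Theta_n I-S_n(b)$, where $S_n(b)$ is a symmetric $2\times2$ matrix whose entries are positive and increase with $b$. The bifurcation occurs when the largest eigenvalue of $S_m(b)$ crosses $\Theta_m$, and transversality is then automatic.

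The choice of parameter, the equations and the chain of inequalities in \eqref{eq:lower} come from \cite{GS}, and the linearization was first computed in \cite{HHH}. We prove everything we need again. Wiener algebras are an established tool for interface problems; see Duchon--Robert \cite{DR} and Constantin--C\'ordoba--Gancedo--Strain \cite{CCGS}. The eigenvalue argument is the $2\times2$ case of Perron--Frobenius theory. The two series in Appendix \ref{app:series} are classical expansions of the Laplace coefficients, related by a quadratic transformation of Gauss. Positivity and monotonicity in $n$ of such coefficients are proved for more general kernels in \cite{HXX2}.

\subsection{The equations}

Throughout the paper $0<y<2\pi$, and
\begin{equation*}
s=\frac{\al}{2},\qquad c_\al=\frac{1}{2\pi}\frac{\Gamma(s)}{2^{1-\al}\Gamma(1-s)},\qquad \sigma=|1-e^{iy}|=2\sin\frac y2,\qquad f_y(x)=f(x-y).
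\end{equation*}
For positive $2\pi$-periodic functions $p,q$, set
\begin{equation}\label{eq:T}
T(p,q)=c_\al\int_0^{2\pi}\frac{(p_yq'-p_y'q)\cos y-(p_yq+p_y'q')\sin y}{(q^2+p_y^2-2qp_y\cos y)^{s}}\,dy .
\end{equation}
Up to sign and the arclength factor, this is the normal velocity that the region enclosed by the curve $p(x)e^{ix}$ induces on the curve $q(x)e^{ix}$. The patch between $(b+r(x))e^{ix}$ and $(1+R(x))e^{ix}$ is therefore stationary when
\begin{equation}\label{eq:F}
\begin{aligned}
F^1(b,R,r)&:=T(b+r,1+R)-T(1+R,1+R)=0,\\
F^2(b,R,r)&:=T(b+r,b+r)-T(1+R,b+r)=0.
\end{aligned}
\end{equation}
This is the system of \cite{GS}, where $T(p,q)$ is written $T_2(p,q)$ and $-T(u,u)$ is written $T_1(u)$.

The linear problem involves, for $n\geq1$ and $0<b<1$, the quantities
\begin{gather}
\Lambda_n(b)=\frac{c_\al}{b}\int_0^{2\pi}\frac{\cos ny}{|1-be^{iy}|^\al}\,dy,\qquad
\Theta_n=c_\al\int_0^{2\pi}\frac{\cos y-\cos ny}{\sigma^\al}\,dy,\label{eq:coef}\\
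\Delta_n(b)=(b^2\Lambda_1-\Theta_n)(b^{1-\al}\Theta_n-b\Lambda_1)+b^3\Lambda_n^2 .\nonumber
\end{gather}
In Appendix \ref{app:series} we check that they agree with those of \cite{GS}, and that $0=\Theta_1<\Theta_2<\Theta_3<\cdots$.

\subsection{Functional spaces}\label{sec:spaces}

Fix $m\geq2$ and $c>0$, and write $m\N=\{m,2m,\dots\}$. Let $A$ be the Banach algebra of real $2\pi$-periodic functions with
\begin{equation*}
\|f\|=\sum_{n\in\mathbb{Z}}|\hat f(n)|e^{2c|n|}<\infty .
\end{equation*}
Translations act on $A$ isometrically, and $y\mapsto f_y$ is continuous for each $f\in A$. We work in the Banach spaces
\begin{align*}
X&=\Big\{f=\sum_{n\in m\N}f_n\cos nx:\ \|f\|_X=\sum_{n\in m\N}n\Theta_n|f_n|e^{2cn}<\infty\Big\},\\
Y&=\Big\{g=\sum_{n\in m\N}g_n\sin nx:\ \|g\|=\sum_{n\in m\N}|g_n|e^{2cn}<\infty\Big\}\subset A .
\end{align*}
Since $\Theta_n\geq\Theta_2>0$, we have $\|f\|+\|f'\|\leq C\|f\|_X$.

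The theorem of \cite{GS} is stated in other spaces, which we recall. The space $X_c^{k,m}$ consists of the series $\sum_{n\in m\N}f_n\cos nx$ that are analytic in $|\Im z|\leq c$, normed by their $H^k$ norms on the lines $\Im z=\pm c$. The spaces $X_c^{k+\gamma,m}$ (for $0<\gamma<1$) and $X_c^{k+\log,m}$ (for $\gamma=0$) add the $L^2$ norms in $x$ of
\begin{equation*}
\int_0^{2\pi}\frac{\pa^kf(x\pm ic-y)-\pa^kf(x\pm ic)}{|\sin(y/2)|^{1+\gamma}}\,dy .
\end{equation*}
Each of these norms is controlled by the suprema of $f,\dots,\pa^{k+1}f$ on $|\Im z|\leq c$, and
\begin{equation*}
\sup_{|\Im z|\leq c}|\pa^jf|\leq\sum_n n^je^{cn}|f_n|\leq C_j\|f\|_X\qquad\text{for every } j\geq0 .
\end{equation*}
Hence $X$ embeds continuously in all of these spaces, for every $k$.

\subsection{Theorem and outline of the proof}

\begin{theorem}[G\'omez-Serrano \cite{GS}]\label{thm:main}
Let $0<\al<2$ and $m\geq2$. The function $\Delta_m$ has exactly one zero $b_m^*$ in $(0,1)$, and $b_m^*$ increases strictly with $m$. For every $c>0$ there is a continuous curve
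\begin{equation*}
(-\varepsilon,\varepsilon)\ni t\mapsto(b(t),R(t),r(t))\in(0,1)\times X\times X
\end{equation*}
of solutions of \eqref{eq:F}, with $b(0)=b_m^*$ and
\begin{equation}\label{eq:branch}
R(t)=t\kappa_1\cos mx+o(t),\qquad r(t)=-t\kappa_2\cos mx+o(t)\qquad\text{in }X,
\end{equation}
where $\kappa_1,\kappa_2>0$. In particular, non-radial $m$-fold stationary patches bifurcate from the annulus of radii $b_m^*$ and $1$. For every $k\geq3$, the functions $R(t),r(t)$ belong to $X_c^{k+1,m}$ if $\al<1$, to $X_c^{k+1+\log,m}$ if $\al=1$, and to $X_c^{k+\al,m}$ if $\al>1$.
\end{theorem}

Section \ref{sec:proof} proves the theorem by verifying the hypotheses of the Crandall--Rabinowitz theorem. It relies on two short lemmas about the coefficients \eqref{eq:coef}, which are proved in the appendices independently of Section \ref{sec:proof}.

\section{Checking the hypotheses}\label{sec:proof}

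We rescale the second unknown and the second equation, which will make the linearization symmetric. For $f=(f^1,f^2)\in X^2$, let
\begin{equation}\label{eq:G}
G(b,f)=(F^1,\,b^sF^2)(b,\,f^1,\,-b^{s-1}f^2).
\end{equation}
Let $b^*=b_m^*$ be given by Proposition \ref{prop:radius} below, and let $\mathcal L=D_fG(b^*,0)$. The four steps of the proof establish the following properties.
\begin{enumerate}
\item $G$ is real analytic, with values in $A^2$, near each point $(b,0)$ of $(0,1)\times X^2$.
\item $G$ takes values in $Y^2$, and $G(b,0)=0$.
\item The kernel of $\mathcal L$ is spanned by one element $f_*\neq0$, and the range of $\mathcal L$ is closed and of codimension one in $Y^2$.
\item $\pa_bD_fG(b^*,0)[f_*]$ is not in the range of $\mathcal L$.
\end{enumerate}
For a map between Banach spaces with these properties, the Crandall--Rabinowitz theorem \cite[Theorem 1.7]{CR} gives continuous functions $b(t)\in\R$ and $z(t)\in X^2$, defined for $|t|<\varepsilon$, such that
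\begin{equation}\label{eq:CR}
b(0)=b^*,\qquad z(0)=0,\qquad G\big(b(t),\,t(f_*+z(t))\big)=0 .
\end{equation}

\subsection{Step 1}

Let $Z=\R\oplus X$ be the space of sums of a constant and an element of $X$. Property 1 follows from \eqref{eq:F}, \eqref{eq:G} and the next lemma.

\begin{lemma}\label{lem:analytic}
Let $p_0\neq q_0$ be positive constants. The map $T:Z^2\to A$ is real analytic near $(p_0,q_0)$, and the map $u\mapsto T(u,u)$ from $Z$ to $A$ is real analytic near $p_0$. Both can be differentiated under the integral sign in \eqref{eq:T}.
\end{lemma}

\begin{proof}
We regard the integrand as a function of $y$ with values in $A$. Let $E$ be the Banach algebra of bounded continuous maps $(0,2\pi)\to A$, and let $L=L^1((0,2\pi);A)$. The inclusion $E\subset L$, the product $E\times L\to L$ and the integral $L\to A$ are bounded. So it suffices to show that the integrand is analytic as a map into $L$.

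Suppose $g_0\in E$ is a scalar function of $y$ with positive infimum. Then $g\mapsto g^{-s}$ is analytic near $g_0$ in $E$, since it is given by the binomial series of $g_0^{-s}(1+(g/g_0-1))^{-s}$. Also, the linear maps that send $u$ to $u$, $u'$, $u_y$ and $u_y'$ are bounded from $Z$ to $E$.

The numerator in \eqref{eq:T} and the expression $q^2+p_y^2-2qp_y\cos y$ are thus continuous polynomials from $Z^2$ to $E$. At $(p_0,q_0)$ the latter is a scalar function bounded below by $(p_0-q_0)^2$. This settles the first map.

For the second map, put $d=(u-u_y)/\sigma$. The bound $|1-e^{iny}|\leq|n|\sigma$ gives $\|d\|\leq\|u'\|$, so $u\mapsto d$ is bounded from $Z$ to $E$. Next, if $u_n$ are the cosine coefficients of $u$, Lemma \ref{lem:integral} gives
\begin{equation*}
\int_0^{2\pi}\frac{\|u'-u_y'\|}{\sigma^\al}\,dy=\sum_{n\in m\N}n|u_n|e^{2cn}\int_0^{2\pi}\frac{|1-e^{iny}|}{\sigma^\al}\,dy\leq C\|u\|_Z .
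\end{equation*}
So $u\mapsto\sigma^{-\al}(u'-u_y')$ is bounded from $Z$ to $L$. Finally, $\sigma^{1-\al}\in L$ because $\al<2$. Using
\begin{equation*}
u^2+u_y^2-2uu_y\cos y=\sigma^2(uu_y+d^2),\qquad u_yu'-u_y'u=u(u'-u_y')-\sigma u'd,
\end{equation*}
and $\sin y=\sigma\cos\frac y2$, we write the integrand of $T(u,u)$ as
\begin{equation*}
(uu_y+d^2)^{-s}\left\{u\cos y\;\frac{u'-u_y'}{\sigma^\al}-\sigma^{1-\al}\Big(u'd\cos y+(uu_y+u'u_y')\cos\frac y2\Big)\right\}.
\end{equation*}
The expression in braces is a continuous polynomial from $Z$ to $L$. The first factor is analytic from $Z$ to $E$ near $u=p_0$, where $uu_y+d^2=p_0^2$.
\end{proof}

\subsection{Step 2}

If $p$ and $q$ are $2\pi/m$-periodic, so is $T(p,q)$. If they are even, the substitution $y\mapsto2\pi-y$ shows that $T(p,q)$ is odd. Hence $G$ takes values in $Y^2$. If $p$ and $q$ are constant, then $T(p,q)$ is both constant and odd, so it vanishes. Hence $G(b,0)=0$.

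\subsection{Step 3}

\subsubsection{Calculation of the linear operator}

Set $\mu_n=b^{1+s}\Lambda_n$ and $\beta=b^{1-s}$, and define
\begin{equation*}
S_n(b)=\begin{pmatrix}b^2\Lambda_1&b^{1+s}\Lambda_n\\ b^{1+s}\Lambda_n&b^\al\Lambda_1\end{pmatrix}
=\begin{pmatrix}\beta\mu_1&\mu_n\\ \mu_n&\beta^{-1}\mu_1\end{pmatrix}.
\end{equation*}
Expanding the determinant, we see that
\begin{equation}\label{eq:det}
\Delta_n(b)=-b^{1-\al}\det(\Theta_nI-S_n(b)).
\end{equation}

\begin{lemma}\label{lem:linear}
For $n\in m\N$ and $w\in\R^2$,
\begin{equation*}
D_fG(b,0)[w\cos nx]=n\,(\Theta_nI-S_n(b))\,w\,\sin nx .
\end{equation*}
\end{lemma}

\begin{proof}
We differentiate the integrand of \eqref{eq:T} at positive constants $(p_0,q_0)$ in a direction $(\varphi,\psi)$, with $\varphi=\psi$ if $p_0=q_0$. Let
\begin{equation*}
K=|q_0-p_0e^{iy}|^{-\al},\qquad W=(p_0-q_0\cos y)\varphi_y+(q_0-p_0\cos y)\psi .
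\end{equation*}
The variation of $q^2+p_y^2-2qp_y\cos y$ is $2W$, and the numerator at $(p_0,q_0)$ is $-p_0q_0\sin y$. So the derivative of the integrand is
\begin{equation*}
K\big[(p_0\psi'-q_0\varphi_y')\cos y-(p_0\psi+q_0\varphi_y)\sin y\big]-W\pa_yK
=p_0K(\psi'\cos y-\varphi_y')-\pa_y(KW).
\end{equation*}
The last term integrates to zero. Indeed, $KW$ is smooth and periodic in $y$ if $p_0\neq q_0$, and it is $O(\sigma^{2-\al})$ if $p_0=q_0$. For $(\varphi,\psi)=(\varphi_n,\psi_n)\cos nx$ we use $\int_0^{2\pi}K\sin ny\,dy=0$ and find that the derivative of $T$ is
\begin{equation*}
n\sin nx\;c_\al p_0\int_0^{2\pi}K(\varphi_n\cos ny-\psi_n\cos y)\,dy .
\end{equation*}
By \eqref{eq:coef}, the coefficient of $n\sin nx$ equals $p_0b(\Lambda_n\varphi_n-\Lambda_1\psi_n)$ if $\{p_0,q_0\}=\{b,1\}$, and $-p_0^{1-\al}\Theta_n\varphi_n$ if $p_0=q_0$. Therefore
\begin{equation*}
D_{(R,r)}F(b,0,0)[(H,h)\cos nx]=n\begin{pmatrix}\Theta_n-b^2\Lambda_1&b^2\Lambda_n\\-b\Lambda_n&b\Lambda_1-b^{1-\al}\Theta_n\end{pmatrix}\begin{pmatrix}H\\h\end{pmatrix}\sin nx .
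\end{equation*}
To pass to $G$, multiply the second column by $-b^{s-1}$ and the second row by $b^s$.
\end{proof}

\subsubsection{The critical radius}

By Lemma \ref{lem:series}(i), each entry of $S_n$ is a positive power of $b$ times a nonzero power series with nonnegative coefficients. Consequently,
\begin{equation}\label{eq:positive}
\text{all entries of $S_n(b)$ and $S_n'(b)$ are positive on $(0,1)$, and $S_n(b)\to0$ as $b\to0$.}
\end{equation}
The eigenvalues of $S_n(b)$ are
\begin{equation}\label{eq:Q}
Q_\pm(b,n)=\frac{b^\al+b^2}{2}\Lambda_1\pm\sqrt{\Big(\frac{b^\al-b^2}{2}\Lambda_1\Big)^2+\mu_n^2}\;.
\end{equation}
They are distinct and smooth in $b$. The vector $(\mu_n,\,Q_+-b^2\Lambda_1)$ is an eigenvector for $Q_+$, and both of its entries are positive. Let $v=v(b,n)$ be this vector normalized to unit length. Differentiating $Q_+=v\cdot S_nv$ and using \eqref{eq:positive}, we get
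\begin{equation}\label{eq:crossing}
\pa_bQ_+(b,n)=v\cdot S_n'(b)v>0 .
\end{equation}

\begin{prop}\label{prop:radius}
For each $n\geq2$, the function $\Delta_n$ has exactly one zero $b_n^*$ in $(0,1)$. It satisfies $Q_+(b_n^*,n)=\Theta_n$, and $b_n^*<b_{n+1}^*$.
\end{prop}

\begin{proof}
By \eqref{eq:det}, $\Delta_n(b)=0$ exactly when $\Theta_n$ equals $Q_-(b,n)$ or $Q_+(b,n)$. By Lemma \ref{lem:series}(ii), $\mu_1-\mu_n$ is positive and increases strictly to $\Theta_n$ as $b\to1$. The Rayleigh quotients of $S_n$ at $(1,-\beta)$ and $(1,1)$ give
\begin{align}
Q_-&\leq\frac{2\beta}{1+\beta^2}(\mu_1-\mu_n)\leq\mu_1-\mu_n<\Theta_n,\label{eq:lower}\\
Q_+&\geq\frac{\beta+\beta^{-1}}{2}\mu_1+\mu_n\geq(\mu_1-\mu_n)+2\mu_n .\nonumber
\end{align}
The first line rules out $Q_-$. Since $\mu_n$ is positive and increasing, the second line shows that $Q_+>\Theta_n$ for $b$ near $1$. Also $Q_+\to0$ as $b\to0$. By \eqref{eq:crossing}, $Q_+$ takes the value $\Theta_n$ exactly once.

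Lemma \ref{lem:series}(ii) also shows that $\mu_n$ decreases with $n$. By \eqref{eq:Q}, so does $Q_+(b,n)$. Hence
\begin{equation}\label{eq:gap}
Q_+(b_n^*,l)\leq Q_+(b_n^*,n)=\Theta_n<\Theta_l\qquad\text{for all }l>n .
\end{equation}
Taking $l=n+1$ and using \eqref{eq:crossing} gives $b_n^*<b_{n+1}^*$.
\end{proof}

\subsubsection{Kernel and range}

From now on $b^*=b_m^*$ and $v=v(b^*,m)$. The symmetric matrix $\Theta_mI-S_m(b^*)$ has kernel $\R v$ and range $v^\perp$. For $n\geq2m$, \eqref{eq:gap} shows that the smallest eigenvalue of $\Theta_nI-S_n(b^*)$ is at least
\begin{equation*}
\Theta_n-\Theta_m\geq\delta\,\Theta_n,\qquad\text{where }\delta=1-\Theta_m/\Theta_{2m}>0 .
\end{equation*}
For such $n$ and any $g_n\in\R^2$, the equation $n(\Theta_nI-S_n(b^*))w_n=g_n$ therefore has a unique solution, and $n\Theta_n|w_n|\leq\delta^{-1}|g_n|$. Multiplying by $e^{2cn}$ and summing, we see that $\sum w_n\cos nx\in X^2$ whenever $\sum g_n\sin nx\in Y^2$. Since $\mathcal L$ is bounded and acts mode by mode as in Lemma \ref{lem:linear}, we conclude that
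\begin{equation*}
\operatorname{Ker}\mathcal L=\R f_*\quad\text{with }f_*=v\cos mx,\qquad
\operatorname{Range}\mathcal L=\{g\in Y^2:\ v\cdot g_m=0\}.
\end{equation*}

\subsection{Step 4}

By Lemma \ref{lem:linear},
\begin{equation*}
\pa_bD_fG(b^*,0)[f_*]=-mS_m'(b^*)v\,\sin mx .
\end{equation*}
This is not in the range of $\mathcal L$, because $v\cdot S_m'(b^*)v>0$ by \eqref{eq:crossing}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The statements about $b_m^*$ are Proposition \ref{prop:radius}. Steps 1--4 give the curve \eqref{eq:CR}. Write $t(f_*+z(t))=(f^1(t),f^2(t))$, and put $R(t)=f^1(t)$ and $r(t)=-b(t)^{s-1}f^2(t)$. By \eqref{eq:G}, these solve \eqref{eq:F}. They satisfy \eqref{eq:branch} with $\kappa_1=v_1$ and $\kappa_2=(b^*)^{s-1}v_2$, where $v=(v_1,v_2)$. For small $t\neq0$ we have $0<b+r<1+R$, and neither $R$ nor $r$ is constant. The last assertion follows from the embeddings of Section \ref{sec:spaces}.
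\end{proof}

\appendix

\section{Two binomial expansions}\label{app:series}

Write $(1-z)^{-s}=\sum_{j\geq0}a_jz^j$, so that $a_j=s(s+1)\cdots(s+j-1)/j!>0$. Recall that $\mu_n=b^{1+s}\Lambda_n$.

\begin{lemma}\label{lem:series}
Let $n\geq1$ and $0<b<1$.
\begin{enumerate}
\item[(i)] $\displaystyle\Lambda_n(b)=2\pi c_\al\sum_{j\geq0}a_ja_{j+n}b^{2j+n-1}$.
\item[(ii)] The function $\mu_n-\mu_{n+1}$ is positive and strictly increasing in $b$, and it tends to $\Theta_{n+1}-\Theta_n$ as $b\to1$.
\end{enumerate}
Consequently $0=\Theta_1<\Theta_2<\cdots$, and for $n\geq2$ the function $\mu_1-\mu_n$ is positive and increases strictly to $\Theta_n$ as $b\to1$.
\end{lemma}

\begin{proof}
For (i), expand both factors of $|1-be^{iy}|^{-\al}=(1-be^{iy})^{-s}(1-be^{-iy})^{-s}$ and take the $n$-th Fourier coefficient.

For (ii), let $\xi=b/(1+b)^2$, which increases strictly from $0$ to $\frac14$. Then
\begin{equation*}
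b^s|1-be^{iy}|^{-\al}=(b+b^{-1}-2\cos y)^{-s}=\big(\xi^{-1}-(2+2\cos y)\big)^{-s}=\sum_{j\geq0}a_j\xi^{j+s}(2+2\cos y)^j ,
\end{equation*}
uniformly in $y$. The $n$-th Fourier coefficient of $(2+2\cos y)^j=e^{-ijy}(1+e^{iy})^{2j}$ is $\binom{2j}{j+n}$. Hence
\begin{equation*}
\mu_n-\mu_{n+1}=2\pi c_\al\sum_{j\geq n}a_j\left[\binom{2j}{j+n}-\binom{2j}{j+n+1}\right]\xi^{j+s}.
\end{equation*}
Each bracket is positive, since binomial coefficients decrease away from the middle. This proves positivity and monotonicity. The limit follows from \eqref{eq:coef} by dominated convergence, because $b+b^{-1}-2\cos y\geq\sigma^2$ and $|\cos ny-\cos(n+1)y|\leq C_n\sigma^2$. The last assertions follow by summing over consecutive indices.
\end{proof}

The series in (i) is $2\pi c_\al a_nb^{n-1}\,{}_2F_1(s,n+s;n+1;b^2)$, which is the formula for $\Lambda_n$ in \cite{GS}. By (ii), $\Theta_n=\lim_{b\to1}(\Lambda_1(b)-\Lambda_n(b))$, which is the quantity denoted $\Lambda_1(1)-\Lambda_n(1)$ there. Thus $\Delta_m$ and $b_m^*$ are the same as in \cite{GS}.

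\section{A basic integral}

\begin{lemma}\label{lem:integral}
There is a constant $C$, depending only on $\al$, such that
\begin{equation*}
\int_0^{2\pi}\frac{|1-e^{iny}|}{\sigma^\al}\,dy\leq C\,\Theta_n\qquad\text{for all }n\geq2 .
\end{equation*}
\end{lemma}

\begin{proof}
For every integer $j\geq0$,
\begin{equation*}
\int_{j\pi}^{(j+1)\pi}\frac{|\sin(\tau/2)|}{\tau^\al}\,d\tau\leq C\int_{j\pi}^{(j+1)\pi}\frac{\sin^2(\tau/2)}{\tau^\al}\,d\tau .
\end{equation*}
Indeed, for $j=0$ both integrals are finite and positive. For $j\geq1$ the first is at most $\pi(j\pi)^{-\al}$ and the second is at least $\frac\pi2(2j\pi)^{-\al}$. We sum over $0\leq j<n$ and substitute $\tau=ny$. Using $2y/\pi\leq\sigma\leq y$ on $(0,\pi)$ and the symmetry $y\mapsto2\pi-y$, we obtain
\begin{equation*}
\int_0^{2\pi}\frac{|1-e^{iny}|}{\sigma^\al}\,dy\leq C\int_0^{2\pi}\frac{1-\cos ny}{\sigma^\al}\,dy
=C\left(\frac{\Theta_n}{c_\al}+\int_0^{2\pi}\frac{1-\cos y}{\sigma^\al}\,dy\right).
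\end{equation*}
The last integral is a finite constant, and it can be absorbed because $\Theta_n\geq\Theta_2>0$.
\end{proof}

\end{document}
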